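\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\SS{{{\mathbb S}^{d-1}}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\HHH{\mathscr{H}}
\def\NNN{\mathscr{N}}
\def\fb{{\mathfrak b}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\cov{\operatorname{cov}}

\begin{document}

\title[Direct and inverse estimates for the Newtonian kernel]
{Sharp Direct and Inverse Estimates for Nonlinear Approximation from Shifts of the Newtonian Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
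Ivanov and Petrushev proved a Jackson estimate for approximation of harmonic functions on the unit ball in $\RR^d$ from $n$ shifts of the Newtonian kernel. They conjectured a matching Bernstein inequality with the factor $n^{s/(d-1)}$. We determine the order of the best factor for all $d\ge2$, $s>0$, and $0<p\le\infty$. It is $n^s$, unless $(d-1)/p$ is an integer $\ge d-2$, in which case no Bernstein inequality holds. Thus for $1<p<\infty$ the conjecture is true precisely when $d=2$. We deduce a sharp inverse theorem in every dimension and a characterization of the rates of approximation in the plane. We also show that the Jackson rate is exact on the ball, and we extend the Jackson estimate, in a stronger form, to all bounded Lipschitz domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Let $\Gamma$ be the Newtonian kernel in $\RR^d$, that is, the multiple of $|x|^{2-d}$ if $d>2$, or of $\ln|x|$ if $d=2$, whose Laplacian is the Dirac mass. Finite sums of its shifts are the harmonic counterpart of rational functions. In this article we find out how far this analogy carries in approximation theory.

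For a bounded Lipschitz domain $\Omega\subset\RR^d$ let $\NNN_n$ be the set of all functions
\begin{equation}\label{G}
G(x)=a_0+\sum_{j=1}^n a_j\Gamma(x-y_j),\qquad a_j\in\CC,\quad y_j\notin\overline\Omega.
\end{equation}
The error of approximation in the harmonic Hardy space $\HHH^p(\Omega)$ is
$$
E_n(U):=\inf_{G\in\NNN_n}\|U-G\|_{\HHH^p(\Omega)}.
$$
Unless stated otherwise $\Omega$ is the unit ball $B^d$. The parameters $s,p,\tau$ are always related by
\begin{equation}\label{tau}
1/\tau=s/(d-1)+1/p,\qquad s>0.
\end{equation}

The main theorem of K.~Ivanov and P.~Petrushev \cite{IP2} states that for $0<p<\infty$
\begin{equation}\label{jackson}
E_n(U)\le cn^{-s/(d-1)}\|U\|_{B^s_\tau},
\end{equation}
where $B^s_\tau:=B^{s\tau}_\tau(\HHH)$ is the harmonic Besov space on the ball. To turn this into a characterization they conjectured that, for $1<p<\infty$,
\begin{equation}\label{conj}
\|G\|_{B^s_\tau}\le cn^{s/(d-1)}\|G\|_{\HHH^p},\qquad G\in\NNN_n.
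\end{equation}
In \cite{IP3} they proved \eqref{jackson} and conjectured \eqref{conj} for $p=\infty$, with BMO in place of $\HHH^p$. The model for both is the Bernstein inequality of A.~Pekarskii \cite{Pek} for rational functions. Recently M.~Nielsen \cite{Ni} disproved related conjectures for Gaussian and rational kernels on $\RR^d$.

Write $X_p:=\HHH^p(B^d)$ for $p<\infty$, and let $X_\infty$ be the harmonic BMO space. We call $p\in(0,\infty]$ \emph{exceptional} if
$$
(d-1)/p\in\{d-2,\,d-1,\,d,\dots\},
$$
and \emph{regular} otherwise. The only exceptional $p>1$ is $(d-1)/(d-2)$, which means $p=\infty$ if $d=2$. Our principal result, Theorem~\ref{thm:B}, is
\begin{equation}\label{main}
\fb_n:=\sup_{0\ne G\in\NNN_n}\frac{\|G\|_{B^s_\tau}}{\|G\|_{X_p}}\ \sim\ n^s
\qquad\text{for all $d\ge2$, $s>0$, and regular $p$},
\end{equation}
while for exceptional $p$ we have $\fb_n=\infty$ from some $n$ on. Hence \eqref{conj} is true if $d=2$ and $1<p<\infty$, and false in all other cases in which it was posed.

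This allows us to replace \eqref{jackson} by a two-sided statement. For $0<p<\infty$ Theorems~\ref{thm:D} and \ref{thm:I} give
\begin{align}
\sum_{n\ge1}\frac1n\big[n^{s/(d-1)}E_n(U)\big]^\tau&\le c\|U\|_{B^s_\tau}^\tau,\label{dir}\\
\|U\|_{B^s_\tau}^\tau&\le c\|U\|_{\HHH^p}^\tau+c\sum_{n\ge1}\frac1n\big[n^{s}E_n(U)\big]^\tau
\quad\text{($p$ regular)}.\label{inv}
\end{align}
Neither power of $n$ can be improved, and the restriction on $p$ in \eqref{inv} is necessary. For $d=2$ the two powers agree, so that $B^s_\tau$ is characterized by the rate of approximation. Moreover, we prove \eqref{dir} on every bounded Lipschitz domain.

The main task is the upper bound in \eqref{main}, since the poles may collide and the coefficients may cancel to any extent. We proceed as follows. To the poles we attach a function $\beta$ on the sphere with $\|\beta\|_{L^{d-1}}\le cn$. Near $\xi$, at scales below $1/\beta(\xi)$, there is at most one tight cluster of poles. We show that away from this cluster the derivatives of $G$ \emph{outside} the ball are controlled by those inside, with a constant independent of $n$. For regular $p$ an expansion in homogeneous harmonics then shows that these scales carry at most half of the Besov integral. The remaining scales are estimated by H\"older's inequality.

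Some comments on earlier work and on the scope of the results follow.

(1) If $d=2$, then $\partial_zG$ is rational. The planar case of \eqref{main} is therefore closely tied to the Bernstein inequalities for rational functions in Bergman spaces of Dyn'kin \cite{Dy2} and of Mardvilko and Pekarskii \cite{MP}. The exceptional values $1/p\in\NN$ already occur in the work of Pekarskii and Stahl \cite{PS}. The main novelty in \eqref{main} is the case $d\ge3$.

(2) Our $\beta$ plays the role of the derivative of a Blaschke product; compare \cite{Dy1}. As a substitute for Blaschke products in $\RR^d$ we average planar ones over all directions, using the classical Laplace--Whittaker formula. They are made smooth at the boundary by outer factors of the kind used by Carleson \cite{Ca} and by Taylor and Williams \cite{TW}.

(3) The lower bound in \eqref{main} comes from collinear poles that coalesce. This device is also used in \cite{Ni}.

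(4) The proof of \eqref{dir} does not use the frames of \cite{IP2}. It combines Vitushkin's localization, a decomposition in the spirit of Coifman and Rochberg \cite{CR}, and the idea of spending more shifts on larger terms, as in Hangelbroek and Ron \cite{HR}. On the ball \eqref{dir} can also be derived from \eqref{jackson} by interpolation.

(5) For $d\ge3$ the approximation spaces differ from all the spaces $B^s_\tau$ (Corollary~\ref{cor}). We do not obtain an intrinsic description of them.

\smallskip\noindent
{\em Organization.}
Section~\ref{s2} collects definitions and three lemmas. The estimate outside the ball is obtained in Section~\ref{s3}, and \eqref{main} in Section~\ref{s4}. Section~\ref{s5} contains the direct and inverse theorems. Two longer proofs are placed in Section~\ref{s6}.

\smallskip\noindent
{\em Notation.}
We put $m:=d-1$ and $\cR:=x\cdot\nabla$. The open ball with center $x$ and radius $r$ is $\BB(x,r)$, and $\sigma$ is surface measure. The letter $c$ stands for positive constants that depend only on $d,p,s,\Omega$ and on fixed auxiliary parameters, never on $n$ or on the poles. We write $a\sim b$ if $a\le cb$ and $b\le ca$.

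\section{Background and auxiliary estimates}\label{s2}

\subsection{Spaces of harmonic functions}

A \emph{multipole of order $\le k$} at $y$ is a linear combination of the functions $\partial^\gamma\Gamma(\cdot-y)$, $|\gamma|\le k$. If $y\notin\overline\Omega$, it is a limit in $C^\infty(\overline\Omega)$ of elements of $\NNN_{(k+1)^d}$, as one sees by replacing derivatives with differences.

If $U$ is harmonic in $\BB(x,r)$, then for all $q>0$ and $j\ge0$ (see \cite{FS})
\begin{equation}\label{submean}
\big(r^j|\nabla^jU(x)|\big)^q\le cr^{-d}\int_{\BB(x,r)}|U|^q.
\end{equation}
For $0<p<\infty$ we set $\|U\|_{\HHH^p(\Omega)}:=\|U^*\|_{L^p(\partial\Omega)}$, where
$$
U^*(\xi):=\sup\{|U(x)|:x\in\Omega,\ |x-\xi|\le\varkappa\dist(x,\partial\Omega)\}
$$
and $\varkappa\ge3$ is fixed and large. On the ball this quasi-norm is equivalent to the radial one used in \cite{IP2}, by \eqref{submean} and the maximal theorem. The norm in $X_\infty$ is $|U(0)|$ plus the BMO seminorm of the boundary function.

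Fix an integer $k>s$ and put
$$
\lambda:=k+m/p,\qquad\text{so that}\qquad\lambda\tau-m=(k-s)\tau>0.
$$
For $U$ harmonic in $B^d$ define
$$
|U|_s^\tau:=\int_{B^d}|\nabla^kU|^\tau(1-|x|)^{\lambda\tau-d}dx,\qquad
U^\sharp(\xi):=\sup_{0<t\le1}t^k|\nabla^kU((1-t)\xi)|.
$$
We have
\begin{equation}\label{sharp}
\|U^\sharp\|_{L^p(\SS)}\le c\|U\|_{X_p},\qquad
|\partial^\gamma U(x)|\le c(1-|x|)^{-\lambda}\|U\|_{X_p},\quad|\gamma|\le k.
\end{equation}
For $p<\infty$ this follows from interior estimates, and for $p=\infty$ from the embedding of BMO in the Bloch space.

For $a\in\RR$ the harmonic Besov space $B^{a\tau}_\tau(\HHH)$ has the quasi-norm
\begin{equation}\label{besov}
\|U\|_{[a]}:=\Big(\int_{B^d}|(1+\cR)^NU|^\tau(1-|x|)^{(N-a)\tau-1}dx\Big)^{1/\tau}.
\end{equation}
Here $N$ is any nonnegative integer greater than $a$. Different choices give equivalent quasi-norms, see \cite{IP1} or \cite[\S3.1]{IP2}. Thus $\|U\|_{B^s_\tau}=\|U\|_{[s]}$.

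\begin{lem}\label{lem:norm}
For $0<p\le\infty$ we have $c^{-1}|U|_s\le\|U\|_{B^s_\tau}\le c(|U|_s+\|U\|_{X_p})$.
\end{lem}

\begin{proof}
By \eqref{besov}, $\|\cR^NU\|_{[a-N]}\le c\|U\|_{[a]}$. By \eqref{submean} and Fubini's theorem, $\|\partial_iU\|_{[a-1]}\le c\|U\|_{[a]}$ for $a<0$. The identity $(1+\cR)^N\partial_i=\partial_i\cR^N$ extends this to all $a$. Since $|U|_s\sim\sum_{|\gamma|=k}\|\partial^\gamma U\|_{[s-k]}$, the first inequality follows.

For the second take $N>s+\lambda$. Expanding $(1+\cR)^N$ gives
$\|U\|_{[s]}\le c\sum_{|\gamma|\le N}\|\partial^\gamma U\|_{[s-N]}$.
The terms with $|\gamma|\ge k$ are at most $c|U|_s$. The others are at most $c\|U\|_{X_p}$ by \eqref{sharp}.
\end{proof}

\subsection{A maximal function}

For $u$ harmonic in $B^d$, $\eta\in\SS$, and $0<r\le1$ put
$$
M(\eta,r):=\sup_{x\in B^d}|u(x)|\Big(\frac{r(1-|x|)}{r^2+|x-\eta|^2}\Big)^{\lambda+1},
\qquad
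\Theta(r):=r^{\lambda\tau-m}\int_\SS M(\eta,r)^\tau d\sigma(\eta).
$$
Clearly $M(\eta',r')\sim M(\eta,r)$ if $|\eta-\eta'|\le r$ and $r\le r'\le2r$. Hence
\begin{equation}\label{sep}
\sum_i\big(r^\lambda M(\eta_i,r)\big)^\tau\le c\,\Theta(r)
\qquad\text{if the points $\eta_i$ are $r$-separated.}
\end{equation}

\begin{lem}\label{lem:max}
We have
$\displaystyle\int_0^1\Theta(r)\frac{dr}r\le c\int_{B^d}|u|^\tau(1-|x|)^{\lambda\tau-d}dx$.
\end{lem}

\begin{proof}
Write $t:=1-|x|$ and $a:=(\lambda+1)\tau$. By \eqref{submean},
$$
M(\eta,r)^\tau\le c\int_{B^d}|u(x)|^\tau\Big(\frac{rt}{r^2+|x-\eta|^2}\Big)^a\frac{dx}{t^d}.
$$
Integrate in $\eta$ and $r$ first. Since $a>\lambda\tau>m$, this produces at most
\[
c\int_0^\infty r^{\lambda\tau-m-1}(rt)^a(r+t)^{m-2a}dr=ct^{\lambda\tau}.\qedhere
\]
\end{proof}

\subsection{Harmonic functions in a wide shell}

The regularity of $p$ enters our upper bounds only through the next lemma. Put
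$$
\theta:=\min\big\{1,\dist(m/p,\{d-2,d-1,\dots\})\big\}.
$$

\begin{lem}\label{lem:shell}
Let $R\ge1$ and $L\ge12R$. Let $u$ be the sum of a function harmonic for $|x|<4L$ and a function harmonic for $|x|>1/(2L)$ that is $O(|x|^{2-d-k})$ at infinity. If $|u(x)|\le|x|^{-\lambda}$ for $|x|\in\{1/L,2/L,L,2L\}$, then
$$
|u(x)|\le c(R)L^{-\theta},\qquad1\le|x|\le6R.
$$
\end{lem}

\begin{proof}
Expand $u=\sum_lu_l$, where $u_l$ is harmonic and homogeneous of degree $l$. Only integers $l\ge0$ and $l\le2-d-k$ occur, and for these $|l+\lambda|\ge\theta$.

Let $\|\cdot\|$ be the normalized $L^2(\SS)$ norm and let $r\in\{1/L,L\}$. Projection onto the spherical harmonics of degree $j\ge1$ gives
$$
\|\rho^ju_j+\rho^{2-d-j}u_{2-d-j}\|\le r^{-\lambda},\qquad\rho=r,\ 2r,
$$
and likewise $\|u_0\|\le r^{-\lambda}$. Eliminating one term between the two radii, we get $\|r^lu_l\|\le3r^{-\lambda}$ for every $l$. The better of the two values of $r$ yields
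$$
\|u_l\|\le3L^{-|l+\lambda|}\le3(L/12R)^{-\theta}(12R)^{-|l+\lambda|}.
$$
For $1\le|x|\le6R$ we have $|u_l(x)|\le c(1+|l|)^d(6R)^{|l|}\|u_l\|$. Now sum over $l$.
\end{proof}

\section{Continuation of potentials across the sphere}\label{s3}

\subsection{An estimate in a half-space}

Write $x=(x',x_d)\in\RR^{d-1}\times\RR$. For a finite set $Y$ let $\cov(Y,\rho)$ be the least number of closed balls of radius $\rho$, centered in $Y$, that cover $Y$.

\begin{prop}\label{prop:half}
Let $A,\Lambda>0$, and let $Y\subset\{y:|y'|\le6,\ y_d>0\}$ be a finite set with
\begin{equation}\label{entropy}
\sum_{y\in Y}y_d\le\frac1{32},\qquad\sum_{\nu\ge0}2^{-\nu}\cov(Y,2^{-\nu})\le\Lambda.
\end{equation}
If $d\ge3$, let $v$ be a sum of multipoles of order $\le k$ at points of $Y$. If $d=2$, let $v$ be a rational function of $x_1+ix_2$, finite at infinity, whose poles lie in $Y$ and have order $\le k$. Assume that
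$$
|v(x)|\le\big((1+|x|^2)/|x_d|\big)^A\qquad\text{for }x_d<0.
$$
Then $|v(0,h)|\le c|h|^{2-d}$ for all real $h$ with $|h|\ge1/16$, where $c=c(d,k,A,\Lambda)$.
\end{prop}

The point is that $c$ does not depend on the number of poles. The proof is given in \S\ref{s6_1}.

\subsection{The density of the poles}

Let $G\in\NNN_n$ have distinct poles $y_1,\dots,y_n\notin\overline{B^d}$. We use the farthest-point ordering: $y_1$ is arbitrary, and $y_j$ is one of the remaining poles for which
$$
r_j:=\dist(y_j,\{y_1,\dots,y_{j-1}\})
$$
is largest. With $r_1:=\infty$ the sequence $r_j$ is nonincreasing, and
\begin{equation}\label{net}
\text{for each pole $y$ and each $\rho>0$ there is $j$ with $r_j>\rho$ and $|y-y_j|\le\rho$.}
\end{equation}
Indeed, if $J$ is the last index with $r_J>\rho$, then every later pole is within $r_{J+1}\le\rho$ of $\{y_1,\dots,y_J\}$. Define
\begin{equation}\label{beta}
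\beta(\xi):=1+\sum_{j=1}^n\frac{|y_j|^2-1}{|y_j-\xi|^2}+\sum_{j=2}^n\frac{r_j}{(r_j+|y_j-\xi|)^2},\qquad\xi\in\SS.
\end{equation}
Each term is bounded either by $3$ or by a function $cw/(w+|y-\xi|)^2$ with $w>0$. Since $\sigma(\SS\cap\BB(y,\rho))\le c\rho^m$, these functions are uniformly bounded in $L^m(\SS)$. Hence
\begin{equation}\label{beta-norm}
\|\beta\|_{L^m(\SS)}\le cn.
\end{equation}

\subsection{Estimates on spheres that avoid the poles}

From now on $u$ denotes one of the derivatives $\partial^\gamma G$, $|\gamma|=k$, if $d\ge3$, and one of $\partial_z^kG$, $\partial_{\bar z}^kG$ if $d=2$. Thus $|\nabla^kG|\sim\sum_u|u|$. The function $M$ is formed from the restriction of $u$ to $B^d$.

\begin{prop}\label{prop:sphere}
Let $\eta\in\SS$ and $0<r\le1/16$. Assume that no pole satisfies $r/4<|y-\eta|<4r$, and that $r\beta(P)\le1/16$ for all $P\in\SS$ with $r/2\le|P-\eta|\le2r$. Then
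$$
|u(q)|\le cM(\eta,r)\qquad\text{for all $q\in\RR^d$ with }|q-\eta|=r.
$$
\end{prop}

\begin{proof}
By continuity we may assume $q\notin\SS$. If $|q/|q|-\eta|\ge r/2$, put $P:=q/|q|$. Otherwise $||q|-1|>r/2$, and we take any $P\in\SS$ with $|P-\eta|=r$. In both cases $r/2\le|P-\eta|\le2r$, so $D_j:=|y_j-P|\ge r/4$ for all $j$. Set
$$
T(x):=\frac{r(x-P)}{|x-P|^2},\qquad h(x):=T(x)\cdot P+\frac r2=\frac{r(|x|^2-1)}{2|x-P|^2}.
$$
In the first case $T(q)$ is parallel to $P$ and $|h(q)|\ge1/2$. In the second case $|T(q)|\le2$ and $|h(q)|\ge1/16$.

Choose Cartesian coordinates in the image space so that $T(x)$ has last coordinate $h(x)$ and $T(q)$ lies on the last axis. This moves the origin by at most $3$. The set $Y:=\{T(y_j)\}$ then lies in $\{|y'|\le6,\ y_d>0\}$, and the sum of its heights is at most $r\beta(P)/2\le1/32$. Below, $|T(x)|$ still means $r/|x-P|$.

We verify the second condition in \eqref{entropy}. Let $0<\rho\le1$. The images of all poles with $|y-P|\ge2r/\rho$ are covered by one ball of radius $\rho$. For a pole $y$ with $D:=|y-P|<2r/\rho$, put $\ell:=\rho D^2/(4r)<D/2$. By \eqref{net} there is $j$ with $r_j>\ell$ and $|y-y_j|\le\ell$. Then $D/2\le D_j\le3D/2$, so
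$$
|T(y)-T(y_j)|=\frac{r|y-y_j|}{DD_j}\le\rho,\qquad r_j>\frac{\rho D_j^2}{9r},\qquad\frac r4\le D_j\le\frac{3r}\rho.
$$
We count the indices $j$ obtained in this way. If $r_j\le3D_j$, then $j\ge2$ and
$$
b_j:=rr_j/(r_j+D_j)^2>\rho/144.
$$
If $r_j>3D_j$, then $D_i\ge r_j-D_j>2D_j$ for every $i<j$. Hence there are at most $1+\log_2(12/\rho)$ indices of the second kind. It follows that
$$
\cov(Y,\rho)\le2+\log_2(12/\rho)+\#\{j\ge2:144b_j>\rho\}.
$$
Since $\sum_{j\ge2}b_j\le r\beta(P)\le1$, condition \eqref{entropy} holds with an absolute constant $\Lambda$.

Define the Kelvin transform $v$ by $v(T(x)):=|T(x)|^{2-d}u(x)$. Let $d\ge3$. The singularity of $v$ at $T(\infty)$ is removable, $v$ vanishes at infinity, and $v(w)=O(|w-y|^{2-d-k})$ near $y\in Y$. So $v$ is a sum of multipoles of order $\le k$. If $d=2$, then $v$ or $\bar v$ is a rational function of the required kind. For $x\in B^d$ we have
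$$
|h(x)|\le|T(x)|,\qquad
\frac{|h(x)|}{1+|T(x)|^2}=\frac{r(1-|x|^2)}{2(r^2+|x-P|^2)}\sim\frac{r(1-|x|)}{r^2+|x-\eta|^2}.
$$
Therefore Proposition~\ref{prop:half} applies to $v/(cM(\eta,r))$ with $A=\lambda+d-1$. It gives
$$
|u(q)|\le c\big(|T(q)|/|h(q)|\big)^{d-2}M(\eta,r).
$$
Finally, $|T(q)|\le|h(q)|+3\le49|h(q)|$.
\end{proof}

\section{The Bernstein inequality for shifts of the Newtonian kernel}\label{s4}

We are ready for our principal result. Recall that $\fb_n$ is defined in \eqref{main}.

\begin{thm}\label{thm:B}
Let $d\ge2$, $s>0$, $0<p\le\infty$, and $1/\tau=s/(d-1)+1/p$.

$(a)$ If $p$ is regular, then
\begin{equation}\label{bern}
\|G\|_{B^s_\tau}\le cn^s\|G\|_{X_p},\qquad G\in\NNN_n,\quad n\ge1,
\end{equation}
where $c$ depends only on $d,p,s$.

$(b)$ For every $p$ and $n\ge1$ we have $\fb_n\ge c^{-1}n^s$.

$(c)$ If $(d-1)/p=d-2+j$ with an integer $j\ge0$, then $\fb_n=\infty$ for $n\ge j+1$.
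\end{thm}

\subsection{The upper bound}

Part (a) is a consequence of the following weighted estimate.

\begin{prop}\label{prop:weight}
If $p$ is regular, then $|G|_s\le c\|\beta^sG^\sharp\|_{L^\tau(\SS)}$.
\end{prop}

\begin{proof}
Fix one of the derivatives $u$ and put
$$
\cI:=\int_{B^d}|u|^\tau(1-|x|)^{\lambda\tau-d}dx.
$$
This is finite, because $u$ is bounded on $B^d$ and $\lambda\tau-d>-1$. We shall choose $R\ge1$, then $L\ge12R$, and put $\delta:=10^{-5}L^{-5}$. Until they are chosen, the constants $c$ do not depend on $R$ or $L$. For $0<t\le\delta$ let
$$
S_t:=\{\xi\in\SS:t\beta(\xi)\le\delta\}.
$$
We begin with two observations about a point $\xi\in S_t$.

\smallskip
(i) \emph{Let $\eta\in\SS$, $|\eta-\xi|\le Lt$, and $t/L\le r\le2Lt$. If no pole satisfies $r/4<|y-\eta|<4r$, then Proposition~\ref{prop:sphere} applies.}

Indeed, for $P$ as in that proposition, $|P-\xi|\le5Lt$ and $|P-y_j|\ge t/(4L)$. Hence $|\xi-y_j|\le21L^2|P-y_j|$ for all $j$, and
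$$
r\le r\beta(P)\le2Lt(21L^2)^2\beta(\xi)\le882L^5\delta<1/16.
$$

(ii) \emph{If $y$ is a pole in $\BB(\xi,10Lt)$, then all poles in this ball are within $t/(4L)$ of $y/|y|$.}

The first sum in \eqref{beta} gives $|y|-1\le50L^2\delta t$. Let $\tilde y$ be another pole in the ball and $\ell:=|y-\tilde y|\le20Lt$. Apply \eqref{net} with $\rho=\ell/3$ to $y$ and to $\tilde y$. This gives two distinct poles at distance at most $5\ell/3$ from each other. The later one, $y_j$, satisfies $\ell/3<r_j\le5\ell/3$ and
$$
r_j+|y_j-\xi|\le10Lt+2\ell\le50Lt.
$$
The second sum in \eqref{beta} now gives $\ell\le7500L^2\delta t$. As $7550L^2\delta\le1/(4L)$, (ii) follows.

\smallskip
Let $S_t'$ be the set of $\xi\in S_t$ for which $\BB(\xi,4Rt)$ contains no pole, and let $S_t'':=S_t\setminus S_t'$.

{\bf Case 1:} $\xi\in S_t'$. By (i) with $\eta=\xi$, $r=Rt$, and the maximum principle, $|u((1-t)\xi)|\le cM(\xi,Rt)$. Therefore
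\begin{equation}\label{case1}
t^{\lambda\tau-m}\int_{S_t'}|u((1-t)\xi)|^\tau d\sigma(\xi)\le cR^{m-\lambda\tau}\Theta(Rt).
\end{equation}

{\bf Case 2:} $\xi\in S_t''$. Choose a pole $y(\xi)\in\BB(\xi,4Rt)$, and let $\eta=\eta(\xi)$ be its radial projection on $\SS$. This projection is a contraction outside $B^d$, so $|\eta-\xi|\le4Rt$. By (ii) there is no pole with $t/(4L)<|y-\eta|<8Lt$. By (i), Proposition~\ref{prop:sphere} applies with $r=t/L$, $2t/L$, $Lt$, $2Lt$.

The part of $u$ that comes from the poles near $\eta$ is $O(|x|^{2-d-k})$ at infinity. Lemma~\ref{lem:shell}, applied to a multiple of $u(\eta+t\,\cdot)$, therefore gives
\begin{equation}\label{neck}
t^\lambda|u(x)|\le c(R)L^{-\theta}\sum_{r\in\{t/L,\,Lt\}}r^\lambda M(\eta,r),\qquad t\le|x-\eta|\le6Rt.
\end{equation}

Let $\{\eta_i\}$ be a maximal $Lt$-separated subset of $\{\eta(\xi):\xi\in S_t''\}$. Given $\xi\in S_t''$, some $\eta_i$ is within $Lt$ of $\eta(\xi)$. The pole that defines $\eta_i$ is within $t$ of $\eta_i$, so it lies in $\BB(\xi,10Lt)$. By (ii), $|\eta_i-\eta(\xi)|\le t/(4L)$. Thus $|\xi-\eta_i|\le5Rt$, and \eqref{neck} holds with $\eta=\eta_i$ and $x=(1-t)\xi$. Integrating over the caps of radius $5Rt$ about the points $\eta_i$ and using \eqref{sep}, we get
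\begin{equation}\label{case2}
t^{\lambda\tau-m}\int_{S_t''}|u((1-t)\xi)|^\tau d\sigma(\xi)\le c(R)L^{-\theta\tau}\big[\Theta(t/L)+\Theta(Lt)\big].
\end{equation}

Now integrate \eqref{case1} and \eqref{case2} over $(0,\delta)$ against $dt/t$. By Lemma~\ref{lem:max}, the points $(1-t)\xi$ with $t\beta(\xi)\le\delta$ contribute to $\cI$ at most
$$
\big(cR^{m-\lambda\tau}+c(R)L^{-\theta\tau}\big)\cI.
$$
Since $\lambda\tau>m$ and $\theta>0$, we can fix $R$ and then $L$ so that this is at most $\cI/2$. Consequently
$$
\cI\le2\int_\SS\int_{\delta/\beta(\xi)}^1|t^ku((1-t)\xi)|^\tau\,t^{-s\tau-1}dt\,d\sigma(\xi)
\le c\int_\SS(\beta^sG^\sharp)^\tau d\sigma.
$$
Summing over $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} $(a)$]
By Proposition~\ref{prop:weight}, H\"older's inequality with \eqref{tau}, \eqref{beta-norm}, and \eqref{sharp},
$$
|G|_s\le c\|\beta\|_{L^m}^s\|G^\sharp\|_{L^p}\le cn^s\|G\|_{X_p}.
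$$
Lemma~\ref{lem:norm} now gives \eqref{bern}.
\end{proof}

\subsection{The lower bounds}

It suffices to test $\fb_n$ on limits in $C^\infty(\overline{B^d})$ of elements of $\NNN_n$.

\begin{proof}[Proof of Theorem~\ref{thm:B} $(b)$]
For $0<a<1$ the function $|ax-e_d|^{2-d}$, or $\ln|ax-e_d|$ if $d=2$, belongs to $\NNN_1$. For $a=0$ it is constant. Its $j$-th derivative in $a$ at $0$, $j\ge1$, is a nonzero multiple of the solid zonal harmonic of degree $j$. Taking differences on the nodes $0,a,\dots,na$, we see that every zonal harmonic polynomial of degree $\le n$ is a limit of elements of $\NNN_n$.

Let $Z$ be the harmonic extension of $\cos n\vartheta$, where $\xi_d=\cos\vartheta$. It is such a polynomial and $|Z|\le1$, so $\|Z\|_{X_p}\le c$. The tangential gradient of $Z$ has length $n|\sin n\vartheta|$. Hence, by expansion in spherical harmonics, $\|(1+\cR)Z\|_2\ge n/c$, where $\|\cdot\|_2$ is the norm of $L^2(\SS)$.

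Put $W:=(1+\cR)^kZ$. H\"older's inequality for the same expansion gives
$$
\|(1+\cR)Z\|_2^k\le\|W\|_2\|Z\|_2^{k-1},
$$
so $\|W\|_2\ge n^k/c$. Let $1/(4n)\le1-r\le1/(2n)$. By orthogonality and interior estimates,
$$
\|W(r\cdot)\|_2\ge r^n\|W\|_2\ge n^k/c,\qquad\|W(r\cdot)\|_\infty\le cn^k.
$$
Thus $|W(r\cdot)|\ge n^k/c$ on a subset of $\SS$ of measure at least $1/c$. Now \eqref{besov} with $N=k$ gives $\|Z\|_{B^s_\tau}\ge n^s/c$.
\end{proof}

For $\xi\in\SS$, $0<\eps<1$, and $y:=(1+\eps)\xi$ put
$$
\Gamma_{j,\eps,\xi}(x):=(\xi\cdot\nabla)^j\Gamma(x-y).
$$
This is a limit of elements of $\NNN_{j+1}$. The function $(\xi\cdot\nabla)^{j+k}\Gamma$ is homogeneous and does not vanish at $-\xi$. Hence
\begin{equation}\label{cone}
|\nabla^k\Gamma_{j,\eps,\xi}(x)|\ge c^{-1}|x-y|^{2-d-j-k}
\end{equation}
in a cone of fixed small opening with vertex $y$ and direction $-\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:B} $(c)$]
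The exponent in \eqref{cone} now equals $-\lambda$. The points of the cone with $c\eps\le|x-y|\le1/c$ lie in $B^d$ and satisfy $1-|x|\sim|x-y|$. So for small $\eps$
$$
|\Gamma_{j,\eps,\xi}|_s\ge c^{-1}(\ln1/\eps)^{1/\tau}.
$$
If $p<\infty$, then $\Gamma_{j,\eps,\xi}^*(\eta)\le c|\eta-y|^{-m/p}$, whence $\|\Gamma_{j,\eps,\xi}\|_{X_p}\le c(\ln1/\eps)^{1/p}$. If $p=\infty$, then $d=2$ and $j=0$, and $\ln|x-y|$ is bounded in $X_\infty$ uniformly in $\eps$. Since $\tau<p$, the claim follows from Lemma~\ref{lem:norm} as $\eps\to0$.
\end{proof}

\section{Direct and inverse theorems of nonlinear approximation}\label{s5}

In this section $0<p<\infty$. For $\alpha>0$ and $0<q\le\infty$ the approximation space $\cA^\alpha_q(\Omega)$ is defined by the quasi-norm
$$
\|U\|_{\cA^\alpha_q(\Omega)}:=\|U\|_{\HHH^p(\Omega)}+\big\|\{2^{j\alpha}E_{2^j}(U)\}_{j\ge0}\big\|_{\ell^q}.
$$
We write $\cA^\alpha_q:=\cA^\alpha_q(B^d)$. Let $\mathbf B^s_\tau(\Omega)$ be the space of harmonic functions on $\Omega$ that are restrictions of elements of the classical Besov space $B^{s+1/\tau}_{\tau,\tau}(\RR^d)$, with the quotient quasi-norm. This is the counterpart of $B^s_\tau$ on a general domain. We treat both spaces directly, so no identification of them is needed.

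\begin{thm}\label{thm:D}
Let $d\ge2$, $s>0$, and $0<p<\infty$.

$(a)$ For every bounded Lipschitz domain $\Omega$ we have $\mathbf B^s_\tau(\Omega)\subset\cA^{s/(d-1)}_\tau(\Omega)$. On the ball, $B^s_\tau\subset\cA^{s/(d-1)}_\tau$. Both embeddings are continuous.

$(b)$ On the ball, $\sup\{E_n(U):\|U\|_{B^s_\tau}\le1\}\sim n^{-s/(d-1)}$ for $n\ge1$.
\end{thm}

\begin{thm}\label{thm:I}
Let $d\ge2$, $s>0$, and let $p<\infty$ be regular. Then $\cA^s_\tau\subset B^s_\tau$ continuously.
\end{thm}

\begin{cor}\label{cor}
Let $s,\alpha>0$, $0<p<\infty$, and $0<q\le\infty$.

$(a)$ If $d=2$ and $1/p\notin\NN$, then $\cA^s_\tau=B^s_\tau$ with equivalent quasi-norms.

$(b)$ A continuous embedding $B^s_\tau\subset\cA^\alpha_q$ requires $\alpha\le s/(d-1)$. A continuous embedding $\cA^\alpha_q\subset B^s_\tau$ requires that $p$ be regular and $\alpha\ge s$. In particular, the two never hold together if $d\ge3$.
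\end{cor}

\begin{proof}
Part (a) and the first claim in (b) follow from the two theorems. For $G\in\NNN_n$ we have $\|G\|_{\cA^\alpha_q}\le cn^\alpha\|G\|_{\HHH^p}$. So the second embedding implies $\fb_n\le cn^\alpha$, and Theorem~\ref{thm:B} (b), (c) apply.
\end{proof}

\subsection{The Jackson estimate on Lipschitz domains}

Fix an integer $b>d+d/p$. For a cube $Q$ with center $y_Q$ and side $\ell_Q$ put
$$
\phi_Q(x):=\ell_Q^{-m/p}\big(\ell_Q/|x-y_Q|\big)^b.
$$
The following decomposition is proved in \S\ref{s6_2}.

\begin{lem}\label{lem:dec}
Let $U$ have quasi-norm $1$ in $\mathbf B^s_\tau(\Omega)$, or in $B^s_\tau$ if $\Omega=B^d$. Then $U=\sum_QU_Q$ pointwise in $\Omega$, where:

$(a)$ The cubes $Q$ have bounded overlap, their sides are powers of $2$, and $\dist(y_Q,\Omega)\ge\ell_Q$.

$(b)$ There are numbers $\kappa_Q\ge0$ with $\sum_Q\kappa_Q^\tau\le c$ such that for every integer $N\ge0$
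$$
|U_Q-U_{Q,N}|\le2^{-N}\kappa_Q\phi_Q\quad\text{in }\Omega.
$$
Here $U_{Q,0}=0$, and $U_{Q,N}$ is a constant plus a multipole of order $\le N+b$ at $y_Q$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:D} $(a)$]
Since $y_Q\notin\Omega$, we have $\phi_Q^*\le c\phi_Q$ on $\partial\Omega$. We claim that for every finite set $\mathcal F$ of the cubes
\begin{equation}\label{dem}
\Big\|\sum_{Q\in\mathcal F}\phi_Q\Big\|_{L^p(\partial\Omega)}\le c(\#\mathcal F)^{1/p}.
\end{equation}
Let $\Psi(\xi)^p:=\max_{Q\in\mathcal F}\ell_Q|\xi-y_Q|^{-d}$. Then $\int_{\partial\Omega}\Psi^p\le c\,\#\mathcal F$. Fix $\xi\in\partial\Omega$ and $j\ge0$, and consider the cubes in $\mathcal F$ with $2^j\le|\xi-y_Q|/\ell_Q<2^{j+1}$. There are at most $c2^{jd}$ of each size, and all satisfy $\ell_Q^{-m/p}\le c2^{jd/p}\Psi(\xi)$. Summing a geometric series over the sizes gives
$$
\sum_{Q\in\mathcal F}\phi_Q(\xi)\le c\Psi(\xi)\sum_{j\ge0}2^{j(d+d/p-b)}\le c\Psi(\xi),
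$$
which proves \eqref{dem}.

Order the cubes so that $\kappa_{Q_1}\ge\kappa_{Q_2}\ge\cdots$, and put $e_j:=2^{j/p}\kappa_{Q_{2^j}}$. By \eqref{tau},
$$
\sum_j(2^{js/m}e_j)^\tau=\sum_j2^j\kappa_{Q_{2^j}}^\tau\le c.
$$
Fix an integer $a>s/m$. Given $J\ge0$, replace $U_{Q_i}$, $2^j\le i<2^{j+1}$, by $U_{Q_i,N}$ with $N=a(J-j)_+$. The resulting finite sum is a uniform limit of elements of $\NNN_{n_J}$, where
$$
n_J\le c\sum_{j<J}2^j(J-j)^d\le c2^J.
$$
With $\varrho:=\min\{1,p\}$, inequality \eqref{dem} gives
$$
E_{n_J}(U)^\varrho\le c\sum_{j\ge0}\big(2^{-a(J-j)_+}e_j\big)^\varrho.
$$
For $J=0$ the approximant is zero, so the right side also bounds $\|U\|_{\HHH^p(\Omega)}^\varrho$. Since $0<s/m<a$, the discrete Hardy inequalities yield $\|U\|_{\HHH^p(\Omega)}\le c$ and $\sum_J(2^{Js/m}E_{n_J}(U))^\tau\le c$. The claim follows from the monotonicity of $E_n$.
\end{proof}

\subsection{Exactness of the Jackson rate}

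\begin{proof}[Proof of Theorem~\ref{thm:D} $(b)$]
Only the lower bound remains. Choose $\xi_1,\dots,\xi_{2n}\in\SS$ and $0<\rho<1$ so that the balls $\BB(\xi_i,\rho)$ are disjoint. Fix an integer $j\ge1$ with $d-2+j>m/p$, and put
$$
U:=\sum_{i=1}^{2n}\eps^{d-2+j-m/p}\,\Gamma_{j,\eps,\xi_i}.
$$
Direct integration shows that each term has quasi-norm at most $c$ in $\HHH^p$ and in $B^s_\tau$. As $\eps\to0$, the $i$-th term tends to zero with all its derivatives away from $\xi_i$. Hence for small $\eps$
$$
\|U\|_{\HHH^p}\le cn^{1/p},\qquad\|U\|_{B^s_\tau}\le cn^{1/\tau}.
$$

Let $G\in\NNN_n$ satisfy $\|U-G\|_{\HHH^p}\le n^{1/p}$, so that $\|G\|_{\HHH^p}\le cn^{1/p}$. At least $n$ of the balls $\BB(\xi_i,\rho)$ contain no pole of $G$. For such $i$ we have $\beta\le cn/\rho$ on $\SS\cap\BB(\xi_i,\rho/2)$. Thus Proposition~\ref{prop:sphere} applies at $\xi_i$ with $r=\rho/(cn)$. Together with \eqref{sharp} and the maximum principle it gives $|\nabla^kG|\le C(n,\rho)$ in $\BB(\xi_i,r)$, uniformly in $G$ and $\eps$.

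On the other hand, by \eqref{cone}, $|\nabla^kU((1-\eps)\xi)|\ge\eps^{-\lambda}/c$ for $|\xi-\xi_i|\le\eps/c$. If $\eps$ is small enough, it follows that $(U-G)^\sharp\ge\eps^{-m/p}/c$ on $n$ disjoint caps of radius $\eps/c$. By \eqref{sharp},
\[
E_n(U)\ge n^{1/p}/c\ge c^{-1}n^{-s/m}\|U\|_{B^s_\tau}.\qedhere
\]
\end{proof}

\subsection{The inverse estimate}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Choose $s_1>s$ so large that the corresponding $\tau_1$ in \eqref{tau} is at most $1$, and take $k>s_1$. Put
$$
g_U:=(1-|x|)^\lambda|\nabla^kU|,\qquad d\mu:=(1-|x|)^{-d}dx.
$$
Then $|U|_s=\|g_U\|_{L^\tau(\mu)}$ and $|U|_{s_1}=\|g_U\|_{L^{\tau_1}(\mu)}$. Since $g_U((1-t)\xi)\le t^{m/p}U^\sharp(\xi)$, integration in $t$ and \eqref{sharp} give
$$
\mu\{g_U>a\}\le ca^{-p}\|U\|_{\HHH^p}^p,\qquad a>0.
$$
Also, $g_U\le c\|U\|_{\HHH^p}$.

Choose $G_j\in\NNN_{2^j}$ with
$$
e_j:=\|U-G_j\|_{\HHH^p}\le E_{2^j}(U)+2^{-js_1}\|U\|_{\HHH^p},
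$$
and set $G_{-1}:=0$, $e_{-1}:=\|U\|_{\HHH^p}$. Theorem~\ref{thm:B} (a), applied to $G_i-G_{i-1}\in\NNN_{2^{i+1}}$, gives
$|G_j|_{s_1}^{\tau_1}\le c\sum_{i=-1}^j(2^{is_1}e_i)^{\tau_1}$.
Let $g^\downarrow$ be the decreasing rearrangement of $g_U$ with respect to $\mu$. From $g_U\le g_{U-G_j}+g_{G_j}$ we get
$$
g^\downarrow(2^{jm+1})\le c2^{-jm/p}e_j+2^{-jm/\tau_1}|G_j|_{s_1},
$$
and therefore
$$
2^{jm/\tau}g^\downarrow(2^{jm+1})\le c\Big(\sum_{i=-1}^j\big(2^{-(j-i)(s_1-s)}\,2^{is}e_i\big)^{\tau_1}\Big)^{1/\tau_1}.
$$
By the discrete Hardy inequality the $\ell^\tau$ quasi-norm of the left side is at most $c\|U\|_{\cA^s_\tau}$. Hence $|U|_s\le c\|U\|_{\cA^s_\tau}$, and Lemma~\ref{lem:norm} finishes the proof.
\end{proof}

\section{Proofs}\label{s6}

\subsection{Proof of Proposition~\ref{prop:half}}\label{s6_1}

Put $q:=(0,h)$. We construct a smooth, rapidly decaying function $H$, harmonic for $x_d>0$, that interpolates on $Y$ the kernel with pole $q$. The estimate then follows by duality. Fix an integer $N>2A+d+2$, and then an integer $K$ that is large in terms of $N$ and $d$. Constants may depend on $d,k,A,\Lambda$.

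\smallskip
{\bf Step 1: smooth Blaschke products.}
Choose $\nu_0$ with $2^{-\nu_0}\le\min_{y\in Y}y_d$. Let $Y_\nu\subset Y$ be the set of centers of a minimal cover of $Y$ by balls of radius $2^{-\nu}$. For $\omega\in\mathbb S^{d-2}$ (only $\omega=1$ if $d=2$) define
$$
F_\omega(z):=\prod_{y\in Y}\Big(1-\frac{2iy_d}{z-\omega\cdot y'+iy_d}\Big)^{k+1}
\exp\Big(-10K\sum_{\nu=0}^{\nu_0}\sum_{y\in Y_\nu}\frac{i2^{-\nu}}{z-\omega\cdot y'+i2^{-\nu}}\Big).
$$
This function is holomorphic on the closed upper half-plane and at infinity. There $|F_\omega|\le1$ and $F_\omega(\infty)=1$. It vanishes to order at least $k+1$ at each point $\omega\cdot y'+iy_d$, $y\in Y$.

For real $t$ put $D:=2^{-\nu_0}+\min_{y\in Y}|t-\omega\cdot y'|$. At $z=t$ all denominators above have modulus at least $D/2$. The terms of the double sum have real parts
$$
\frac{2^{-2\nu}}{(t-\omega\cdot y')^2+2^{-2\nu}}\ge0.
$$
If $\nu\ge0$ and $2^{-\nu}\ge D$, then $\nu\le\nu_0$, and some $y\in Y_\nu$ has $|t-\omega\cdot y'|\le2\cdot2^{-\nu}$. The corresponding real part is at least $1/5$. For $D\le1$ there are at least $\ln(1/D)$ such $\nu$. Hence
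\begin{equation}\label{F-small}
|F_\omega(t)|\le\min\{1,D^{2K}\}.
\end{equation}

Let $\partial^j$ denote a derivative of order $j$ in $(t,\omega)$, where $1\le j\le K$. Applied to one Blaschke factor it gives at most $cy_dD^{-j-1}$. Applied to one term of the double sum it gives at most $c2^{-\nu}D^{-j-1}$. By \eqref{entropy} these bounds add up to at most $cD^{-j-1}$. The Blaschke factors are unimodular on $\RR$, so the product and chain rules and \eqref{F-small} yield
$$
|\partial^jF_\omega(t)|\le c|F_\omega(t)|\sum_{l=1}^jD^{-j-l}\le c.
$$
Since $D\ge|t|-6$, condition \eqref{entropy} also gives $|1-F_\omega(t)|\le c(1+|t|)^{-1}$.

If $h\ge1/16$, then at $z=ih$ all denominators have modulus at least $1/16$. Each Blaschke factor has modulus at least $(h-y_d)/(h+y_d)\ge e^{-cy_d}$ there. Thus $|F_\omega(ih)|\ge1/c$, and the $\omega$-derivatives of $1/F_\omega(ih)$ of order $\le K$ are bounded by $c$.

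\smallskip
{\bf Step 2: interpolation.}
Let $d_*:=\max\{d-2,1\}$. For $h>0$ put
$$
f_\omega(z):=(1-F_\omega(z))^{2K}\Big(1-\frac{F_\omega(z)}{F_\omega(ih)}\Big)^{d_*}\Big(1+\frac{iz}h\Big)^{-d_*}.
$$
For $h<0$ omit the middle factor. In both cases $f_\omega$ is holomorphic on the closed upper half-plane and vanishes at infinity to order at least $2K$. By Step 1,
\begin{equation}\label{f-est}
|\partial^jf_\omega(t)|\le c(1+|t|)^{-K},\qquad t\in\RR,\quad0\le j\le K.
\end{equation}
With $d\omega$ the normalized measure, define
$$
H(x):=\int f_\omega(\omega\cdot x'+ix_d)\,d\omega,\qquad x_d\ge0.
$$
This function is harmonic. For $d=2$ it equals $f_1(x_1+ix_2)$ and is holomorphic.

Let $\Phi:=\Gamma$ if $d\ge3$. If $d=2$, let $\Phi(x):=1/(\pi(x_1+ix_2))$, the fundamental solution of $\bar\partial$. Then
\begin{equation}\label{whit}
\frac{\Phi(q-x)}{\Phi(q)}=\int\Big(1+\frac{i(\omega\cdot x'+ix_d)}h\Big)^{-d_*}d\omega,\qquad x_d/h<1.
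\end{equation}
For $d=2$ this is immediate. For $d\ge3$ both sides are harmonic, invariant under rotations about the last axis, and equal on that axis, so they coincide.

The difference $f_\omega(z)-(1+iz/h)^{-d_*}$ vanishes to order at least $k+1$ at $\omega\cdot y'+iy_d$ for every $\omega$ and every $y\in Y$. Hence by \eqref{whit}
\begin{equation}\label{interp}
\partial^\gamma\big[\Phi(q)H-\Phi(q-\cdot)\big](y)=0,\qquad y\in Y,\quad|\gamma|\le k.
\end{equation}

\smallskip
{\bf Step 3: decay.}
We claim that
\begin{equation}\label{H-est}
|\partial^\gamma H(x)|\le c(1+|x|)^{-N},\qquad|\gamma|\le N,\quad x_d\ge0.
\end{equation}
By Cauchy's theorem $\hat f_\omega(r):=\frac1{2\pi}\int f_\omega(t)e^{-irt}dt$ vanishes for $r\le0$, and $f_\omega(z)=\int_0^\infty\hat f_\omega(r)e^{irz}dr$. Take $K$ divisible by $4$. By \eqref{f-est}, the derivatives of $\hat f_\omega(r)$ in $(r,\omega)$ of order $\le K/2$ are continuous and bounded by $c(1+|r|)^{-K/2}$. By Taylor's formula at $r=0$, those of order $\le K/4$ are bounded by $c\min\{r,1/r\}^{K/4}$ for $r>0$.

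In polar coordinates,
$$
H(x)=\int_{\RR^{d-1}}\psi(\zeta)e^{i\zeta\cdot x'-|\zeta|x_d}d\zeta,\qquad\psi(r\omega):=c\,r^{2-d}\hat f_\omega(r),
$$
where $\psi=\hat f_1$ if $d=2$. For large $K$ the derivatives of $\psi$ of order $\le N$ are bounded by $c\min\{|\zeta|,1/|\zeta|\}^{3N+d}$. Moreover, for $|\gamma|\le N$,
$$
|\partial_\zeta^\gamma e^{-|\zeta|x_d}|\le c|\zeta|^{-|\gamma|}(1+|\zeta|x_d)^{-N}\le c|\zeta|^{-|\gamma|}(1+|\zeta|^{-N})(1+x_d)^{-N}.
$$
Thus each derivative in \eqref{H-est} is a Fourier integral in $x'$ whose amplitude, together with its $\zeta$-derivatives of order $\le N$, has $L^1$ norm at most $c(1+x_d)^{-N}$. Integration by parts gives \eqref{H-est}.

\smallskip
{\bf Step 4: duality.}
For $x_d<0$ put $H(x',x_d):=\sum_{j=1}^{N+1}c_jH(x',-jx_d)$, where $\sum_jc_j(-j)^l=1$ for $0\le l\le N$. Then $H\in C^N(\RR^d)$, and \eqref{H-est} holds on $\RR^d$. Let $g:=\Delta H$ if $d\ge3$ and $g:=-\bar\partial H$ if $d=2$. This function vanishes for $w_d\ge0$, so by Taylor's formula
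$$
|g(w)|\le c\min\{1,|w_d|\}^{N-2}(1+|w|)^{-N}.
$$
By the choice of $N$ it follows that $\int|vg|\le c$. Because $H$ decays, we also have
$$
H(x)=\int_{w_d<0}\Phi(w-x)g(w)\,dw,\qquad\int g=0.
$$

By hypothesis $v(w)=v(\infty)+\cL[\Phi(w-\cdot)]$, where the functional $\cL$ is a linear combination of derivatives of order $\le k$ at points of $Y$. Using \eqref{interp} we obtain
$$
v(q)-v(\infty)=\Phi(q)\,\cL[H]=\Phi(q)\int(v-v(\infty))g=\Phi(q)\int vg.
$$
So $|v(q)-v(\infty)|\le c|h|^{-d_*}$. If $d\ge3$, then $v(\infty)=0$ and we are done. If $d=2$, the case $h=-1$ and the assumed bound on $v(0,-1)$ give $|v(\infty)|\le c$. Hence $|v(q)|\le c$. \qed

\subsection{Proof of Lemma~\ref{lem:dec}}\label{s6_2}

Here we take $k>\max\{1,s+1/\tau\}$ and put $l:=b-d+2$. A function will be called a \emph{smooth term} if it is harmonic and bounded by $c$ in a fixed neighborhood of $\overline\Omega$.

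\smallskip
{\bf Step 1: localization.}
Let $U\in\mathbf B^s_\tau(\Omega)$. Choose an extension $\tilde U\in B^{s+1/\tau}_{\tau,\tau}(\RR^d)$ of quasi-norm $\le c$, supported in a fixed ball. Then $\tilde U=\Gamma*\Delta\tilde U$, and $\Delta\tilde U=0$ in $\Omega$.

Each boundary point has a neighborhood $O$ such that $O\setminus\Omega\subset\cK\subset\RR^d\setminus\Omega$, where $\cK$ is compact and star-shaped with respect to a ball. One may take for $\cK$ the part of a thin closed coordinate cylinder that lies outside $\Omega$. A finite partition of unity splits $U$ into potentials $V=\Gamma*(\varphi\Delta\tilde U)$, where $\varphi$ either vanishes near $\partial\Omega$ or is supported in such an $O$. By elliptic regularity $V$ is locally in $B^{s+1/\tau}_{\tau,\tau}$, with quasi-norm $\le c$ on any fixed ball. In the first case $V$ is a smooth term.

In the second case $V$ is harmonic outside $\cK$. Move the origin to the center of the ball with respect to which $\cK$ is star-shaped, and put $W:=\cR^kV$. Then $W$ is harmonic outside $\cK$ and tends to $0$ at infinity, since $k\ge2$. For any fixed ball $B$ we claim that
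\begin{equation}\label{W}
\int_{B\setminus\cK}|W|^\tau\dist(x,\cK)^{\lambda\tau-d}dx\le c.
\end{equation}

We use the following estimate for local means, see \cite{Ry}. Let $a\in\RR$, let $\psi\in C_0^\infty(\RR^d)$ have vanishing moments of all orders $\le a$, and let $\psi_\nu:=2^{\nu d}\psi(2^\nu\cdot)$. Then
$$
\sum_{\nu\ge0}2^{\nu a\tau}\|\psi_\nu*f\|_{L^\tau}^\tau\le c\|f\|_{B^a_{\tau,\tau}}^\tau.
$$
Take $\psi=\partial^\gamma\phi$, where $|\gamma|\le k$ and $\phi$ is a radial mollifier supported in $B^d$. Take $a=s+1/\tau-k+|\gamma|<|\gamma|$, and let $f$ be a smooth truncation of $V$. By the mean value property, $\partial^\gamma V(x)=2^{\nu|\gamma|}\psi_\nu*V(x)$ if $\dist(x,\cK)>2^{-\nu}$. This gives \eqref{W} with $\partial^\gamma V$ in place of $W$, and \eqref{W} follows.

\smallskip
{\bf Step 2: an integral representation.}
Put $V_t(x):=V(e^tx)$ and $W_t(x):=W(e^tx)$. Then $\partial_t^{k+l}V_t=\cR^lW_t$. Taylor's formula at $t=1$ gives, in $\Omega$,
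$$
V=\text{(smooth term)}+\frac{(-1)^{k+l}}{(k+l-1)!}\int_0^1t^{k+l-1}\cR^lW_t\,dt.
$$
As $\cK$ is star-shaped with respect to a ball, there are cutoff functions $\chi_t$ that vanish on $e^{-2t/3}\cK$, equal $1$ outside $e^{-t/3}\cK$, and satisfy $|\nabla^j\chi_t|\le ct^{-j}$ for $j\le2$. The function $\chi_tW_t$ is smooth, tends to $0$ at infinity, and has compactly supported Laplacian. So $W_t=\Gamma*\Delta(\chi_tW_t)$ in $\Omega$. Up to a smooth term, therefore,
\begin{equation}\label{repr}
\begin{aligned}
V(x)&=\int\cR_x^l\Gamma(x-y)\,g(y)\,dy,\\
g&:=\frac{(-1)^{k+l}}{(k+l-1)!}\int_0^1t^{k+l-1}\Delta(\chi_tW_t)\,dt.
\end{aligned}
\end{equation}
The change in the order of integration is justified by the bounds below.

If $\Delta(\chi_tW_t)(y)\ne0$, then $y\in\cK$ and
$$
\dist(y,\partial\cK)\sim\dist(e^ty,\cK)\sim t,\qquad|e^ty-y|\le ct.
$$
Cut the interior of $\cK$ into dyadic Whitney cubes $Q$. Subdivide them so that $\ell_Q\le\eps_0\dist(Q,\partial\cK)$ for a small $\eps_0=\eps_0(d)$. Interior estimates give
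\begin{equation}\label{g-est}
\int_Q\int_0^1t^{k+l-1}|\Delta(\chi_tW_t)|\,dt\,dy\le c\,\ell_Q^{k+b}\sup_{Q^*}|W|,
\end{equation}
where $Q^*:=\{x:|x-y_Q|\le c\ell_Q,\ \dist(x,\cK)\ge\ell_Q/c\}$. Put $\kappa_Q:=c\,\ell_Q^\lambda\sup_{Q^*}|W|$. Slight enlargements of the sets $Q^*$ have bounded overlap. Hence \eqref{submean} and \eqref{W} give $\sum_Q\kappa_Q^\tau\le c$.

For $U\in B^s_\tau$ on the ball, Step 1 is not needed. Take $V=U$ and $W=\cR^kU$. By \eqref{besov}, estimate \eqref{W} holds with $\cK=\RR^d\setminus B^d$. Use the dilations $e^{-t}x$, and let $\chi_t$ equal $1$ on $\BB(0,e^{t/3})$ and $0$ outside $\BB(0,e^{2t/3})$. Then \eqref{repr} holds up to a sign, and \eqref{g-est} holds for the Whitney cubes of the exterior that meet $\BB(0,2)$.

\smallskip
{\bf Step 3: multipole expansion.}
Let $U_Q$ be the part of the integral in \eqref{repr} taken over $Q$. For $x\in\Omega$ the kernel
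$$
\cR_x^l\Gamma(x-y)=\sum_{1\le|\gamma|\le l}c_\gamma x^\gamma\partial^\gamma\Gamma(x-y)
$$
extends holomorphically in $y$ to the complex ball of radius $|x-y_Q|/4$ about $y_Q$. It is bounded there by $c|x-y_Q|^{-b}$. So on $Q$ it differs from its Taylor polynomial in $y$ of degree $<N$ by at most $c2^{-N}|x-y_Q|^{-b}$. Let $U_{Q,N}$ be obtained from $U_Q$ by inserting this polynomial. By \eqref{g-est},
$$
|U_Q-U_{Q,N}|\le2^{-N}\kappa_Q\phi_Q.
$$
Since $b-m/p>d$, we have $\sum_Q\kappa_Q\phi_Q(x)<\infty$ for $x\in\Omega$. This gives the absolute convergence used above.

The function $U_{Q,N}$ is a linear combination of the functions $\cR^l\partial^\gamma\Gamma(\cdot-y_Q)$, $|\gamma|<N$. Write $\cR=(x-y_Q)\cdot\nabla+y_Q\cdot\nabla$ and use Euler's identity. It follows that $U_{Q,N}$ is a multipole of order $\le N+l\le N+b$, plus a constant if $d=2$.

Finally, a smooth term $V_0$ equals $\Gamma*\Delta(\chi V_0)$ in $\Omega$ for a fixed cutoff function $\chi$. The density $\Delta(\chi V_0)$ is bounded and is supported at a fixed distance from $\Omega$. Cover its support by boundedly many small dyadic cubes of one fixed size. For these $\phi_Q\sim1$ in $\Omega$, and the same expansion applies to the kernel $\Gamma(x-y)$. \qed

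\end{document}
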